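\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Uniqueness for the inverse Steklov problem on warped cylinders\\
with a general cross-section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the metrics $f(x)(dx^2+g_K)$ on $[0,L]\times K$, where $K$ is a fixed
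closed manifold. We prove that the Steklov spectrum at one frequency (non-zero
if $\dim K=1$) determines $L$ and $f$, up to reflection, when $K$ is a round
sphere, and more generally when the distinct Laplace eigenvalues of $K$ are
polynomially separated. No condition on $f$ is needed. For an arbitrary $K$, the
same holds as soon as $f(0)/f(L)$ avoids a set of Hausdorff dimension zero which
depends only on $K$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Steklov problem on warped products}

Let $(M,g)$ be a smooth compact manifold with boundary, of dimension $n\ge2$, and
let $\lambda\in\R$ lie outside its Dirichlet spectrum. The Dirichlet-to-Neumann
map $\Lambda_g(\lambda)$ sends the boundary value of a solution of
$-\Delta_gu=\lambda u$ to its outer normal derivative. Its eigenvalues, counted
with multiplicity, form the \emph{Steklov spectrum} $\Spec\Lambda_g(\lambda)$.
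We study the manifolds
\begin{equation}\label{metric}
M=[0,L]\times K,\qquad g=f(x)(dx^2+g_K),
\end{equation}
where $(K,g_K)$ is closed and $f$ is smooth and positive. Every warped product
$dt^2+a(t)^2g_K$ over a compact interval has this form. The cross-section is kept
fixed, because Laplace isospectral cross-sections give Steklov isospectral
cylinders. The reflection $x\mapsto L-x$ does not change the spectrum either.
This leaves the following question:
\begin{center}
\emph{does $\Spec\Lambda_g(\lambda)$ determine $L$ and $f$ up to reflection?}
\end{center}

For warped balls, whose boundary is connected, uniqueness is due to Daud\'e,
Kamran and Nicoleau \cite{DKN}. On a cylinder, the spectrum is the union of two
sequences, and one is not told which eigenvalue belongs to which. Gendron
\cite{G1} overcame this difficulty for $K=\mathbb S^{n-1}$ and $L=1$. He proved
uniqueness for $n=2$ and $\lambda\neq0$, and for $n\ge3$ when both conformal
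factors satisfy
\begin{equation}\label{Cb}
|f'(x)/f(x)|\le\frac1{n-2}\qquad\text{at }x=0\text{ and }x=1.
\end{equation}
His proof relies on the explicit spectrum of the sphere. Condition \eqref{Cb} is
also assumed in the local uniqueness theorem of \cite{G2}, a paper which moreover
proves stability for symmetric $f$.

There are related results at frequency zero. The spectrum of a surface determines
the lengths of its boundary components, whereas the analogous statement is false
in higher dimensions \cite{GPPS}. Jin and Wang \cite{JW} showed that it determines
the conformal class of an annular surface, and that it distinguishes conical
frusta among flat annuli. Wang and Yun \cite{WY} showed that it distinguishes
concentric shells among smooth domains of $\R^3$.

\subsection{The main result}

Let $S$ be the \emph{set} of square roots of the eigenvalues of $-\Delta_{g_K}$.

\begin{definition}
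We call $K$ \emph{separated} if there are integers $J,B$ and a subset
$S'\subset S\setminus\{0\}$ of relative density one in $S$ such that, for every
$k\in S'$, at most $B$ points of $S'$ lie within distance $k^{-J}$ of $k$.
\end{definition}

Multiplicities play no role in this definition. It holds whenever the eigenvalues
are integer multiples of one number. This covers round spheres, spherical space
forms, and symmetric spaces of compact type with their Killing metric. By the
Borel--Cantelli lemma, it also holds for almost every flat torus.

\begin{theorem}\label{main}
Let $(K,g_K)$ be any closed Riemannian manifold of dimension $n-1\ge1$. There is a
set $\mathcal E_K\subset(0,\infty)$ of Hausdorff dimension zero, depending only on
$S$, with the following property. Let $g$ and $\tilde g$ be metrics of the form
\eqref{metric}, with data $(L,f)$ and $(\tilde L,\tilde f)$. Let $\lambda$ lie
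outside both Dirichlet spectra, with $\lambda\ne0$ if $n=2$. Assume that
\begin{enumerate}
\item either $K$ is separated,
\item or $f(0)/f(L)\notin\mathcal E_K$.
\end{enumerate}
Then
\[
\Spec\Lambda_g(\lambda)=\Spec\Lambda_{\tilde g}(\lambda)
\quad\Longleftrightarrow\quad
\tilde L=L\ \text{ and }\ \tilde f\in\{f,\ f(L-\cdot)\}.
\]
\end{theorem}

For the sphere, the first case removes hypothesis \eqref{Cb} from the main theorem
of \cite{G1}, and recovers the length as well. The second case puts no restriction
on $K$ or on $\tilde f$. We do not know whether $\mathcal E_K$ can be taken empty
for every $K$. Our set contains $1$, so the case $f(0)=f(L)$ remains open when $K$
is not separated.

The proof argues by contradiction and has four steps.

\medskip\noindent\emph{Step 1.} As in \cite{G1}, we separate variables. The
Steklov eigenvalues are the values $\sigma_\pm(k)$, $k\in S$, of two branches of
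an analytic curve $\Gamma\subset\C^2$.

\medskip\noindent\emph{Step 2.} The curve determines the metric. A counterexample
therefore gives four distinct branches $\sigma_\pm,\tilde\sigma_\pm$.

\medskip\noindent\emph{Step 3.} We compute the monodromy of the two curves, and
deduce that the four branches and their inverses satisfy no relation under
alternating composition.

\medskip\noindent\emph{Step 4.} We join each $k\in S$ to its four images. By Step 3,
this graph has few short cycles. On the other hand, the asymptotic expansions of
the branches, truncated at any order, generate a solvable group. Together these
facts bound the number of edges. If $K$ is separated, isospectrality violates the
bound. In general, it forces $S$ to be almost invariant under certain expanding
maps, whose possible slopes form a set of dimension zero.

\medskip
Steps 1 and 2 are essentially those of \cite{G1}, and uniqueness theorems in a
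half-plane are already used in \cite{DKN,G1}. Step 3 is in the spirit of Cohen's
Galois-theoretic proof of freeness \cite{Co} and of the generic graph of a
correspondence \cite{Kr}. For the analytic continuation of eigenvalues, see also
\cite{EG,BKL}. The edge bound in Step 4 is a finite version of the fact that a
treeing of an amenable equivalence relation has cost at most one \cite{Ga}.

\section{Reduction to a Sturm--Liouville problem}

Put $d=n-1$. Let $\mu_m$ be the eigenvalues of $-\Delta_{g_K}$, with multiplicity,
and let $N(k)=\#\{m:\mu_m\le k^2\}$. Weyl's law $N(k)=c_Kk^d+O(k^{d-1})$
\cite{Ho} shows that
\begin{equation}\label{weyl}
S\text{ has bounded gaps},\qquad \#(S\cap[0,X])=O(X^d).
\end{equation}

\subsection{The spectral curve}

Set $w=f^{(n-2)/4}$, $q=w''/w-\lambda f$, and
\[
r_0=\sqrt{f(0)},\quad r_1=\sqrt{f(L)},\quad
\beta_0=-\frac{w'(0)}{w(0)},\quad\beta_1=\frac{w'(L)}{w(L)},\quad
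h_i=r_i\sigma+\beta_i .
\]
If $-\Delta_{g_K}Y=zY$, then $w^{-1}v(x)Y$ is a Steklov eigenfunction with
eigenvalue $\sigma$ exactly when $v\ne0$ solves
\begin{equation}\label{robin}
-v''+qv=-zv,\qquad -v'(0)=h_0v(0),\qquad v'(L)=h_1v(L);
\end{equation}
see \cite[Section 2]{G1}. Let $\varphi,\psi$ solve the differential equation with
Cauchy data $(1,0)$ and $(0,1)$ at $x=0$. Put $\Delta=\psi(L)$, $D=\varphi(L)$ and
$E=\psi'(L)$. These are entire functions of $z$ of order $1/2$. The zeros of
$\Delta$ are real and simple, and $\Delta(\mu_m)\ne0$ by the assumption on
$\lambda$. With
\[
A_0=\frac{D/\Delta-\beta_0}{r_0},\qquad A_1=\frac{E/\Delta-\beta_1}{r_1},
\]
the characteristic function of \eqref{robin} is
\begin{equation}\label{P}
P(z,\sigma)=\varphi'(L)-h_0E-h_1D+h_0h_1\Delta
=r_0r_1\Delta\,(\sigma-A_0)(\sigma-A_1)-\frac1\Delta .
\end{equation}
We call $\Gamma=\{P=0\}\subset\C^2$ the \emph{spectral curve}. The Steklov spectrum
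consists of the two roots of $P(\mu_m,\cdot)$, for all $m$.

The discriminant of $P(z,\cdot)$ is $H^2+4r_0r_1$, where
$H=r_0r_1\Delta(A_0-A_1)$ is entire of order at most $1/2$. It is positive for
real $z$, so $\Gamma$ contains no line $z=\mathrm{const}$. Hence $\Gamma$ is either
irreducible or the union of the graphs of two meromorphic functions of $z$. In the
second case, the discriminant is the square of an entire function $H_1$. Then
$H_1\pm H$ have no zeros and order at most $1/2$, so they are constant. Thus
\begin{equation}\label{red}
\text{if $\Gamma$ is reducible, the two roots differ by }\mathrm{const}/\Delta(z).
\end{equation}

\subsection{The branches at infinity}

A real function defined near $+\infty$ is called \emph{admissible} if it has a
complete asymptotic expansion $ak+b_0+b_1k^{-1}+\cdots$ with $a>0$. We call $a$ its
\emph{slope}. Compositions of admissible functions are admissible, and so are
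inverses of continuous increasing ones. For large real $k$, let
$\sigma_-(k)<\sigma_+(k)$ be the roots of $P(k^2,\cdot)$. Put
$\Omega_R=\{k\in\C:\Re k>R|k|^{1/2}\}$.

\begin{lemma}\label{large}
The functions $\sigma_\pm$ are admissible. Their slopes are $1/r_0$ and $1/r_1$ in
some order, and their derivatives tend to their slopes. If $R_0$ is large and
$k\in\Omega_{R_0}$, the roots of $P(k^2,\cdot)$ are $k/r_i+O(1)$, $i=0,1$. If
$R\gg R_0$ and $\sigma\in\Omega_R$, the equation $P(k^2,\sigma)=0$ has exactly two
roots in $\Omega_{R_0}$, with multiplicity, and they are $r_i\sigma+O(1)$.
\end{lemma}

\begin{proof}
In $\Omega_{R_0}$, the standard estimates for $\varphi,\psi$ give
$\Delta(k^2)\sim e^{kL}/2k$ and $A_i(k^2)=k/r_i+O(1)$. The assertions on complex
roots follow from \eqref{P} and Rouch\'e's theorem.

On the real axis, the Weyl--Titchmarsh functions $D/\Delta$ and $E/\Delta$ are
$k+O(1/k)$ and have complete expansions in powers of $1/k$ \cite{Si}. The numbers
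$\sigma_\pm$ are the eigenvalues of the symmetric matrix with diagonal entries
$A_0,A_1$ and off-diagonal entry $(r_0r_1)^{-1/2}/\Delta$. So they equal
$\min A_i$ and $\max A_i$ up to exponentially small errors, and are admissible.
By Cauchy's estimates, the $k$-derivative of the matrix tends to
$\mathrm{diag}(1/r_0,1/r_1)$. If $r_0\ne r_1$, its eigenvectors tend to the basis
vectors. In either case, first-order perturbation theory gives the limits of
$\sigma_\pm'$.
\end{proof}

\begin{lemma}\label{zeros}
A polynomially bounded holomorphic function $F\not\equiv0$ on $\Omega_R$ has $o(X)$
zeros in $[2R^2,X]$.
\end{lemma}

\begin{proof}
For a suitable $p$, the function $\zeta^{-p}F(\zeta+\zeta^{2/3})$ is holomorphic and
bounded on a right half-plane. By the Blaschke condition, the reciprocals of its
large real zeros are summable.
\end{proof}

\subsection{The curve as a covering of the $\sigma$-plane}

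\begin{lemma}\label{global}
\begin{enumerate}
\item On $\Gamma$, $\Im z$ and $\Im\sigma$ have the same sign, and vanish together.
\item The set $\cV$ of those $\sigma$ for which $P(\cdot,\sigma)$ has a multiple zero
is closed and discrete in $\C$. Over any disc of the $\sigma$-plane, all but
finitely many zeros are simple, single-valued and holomorphic, and the others are
bounded. In particular, $\Gamma$ is a covering over $\C\setminus\cV$.
\item For real $z$, the roots form two disjoint analytic \emph{real branches}
$\R\to\R\cup\{\infty\}$. Each is an orientation preserving local diffeomorphism,
which turns infinitely many times around the circle as $z\to-\infty$. For real
$\sigma$, the zeros $z_0(\sigma)>z_1(\sigma)>\cdots$ alternate between the two
branches, and $z_l(\sigma)\sim-(\pi l/L)^2$ as $l\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Green's formula for \eqref{robin} gives
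\[
\Im z\int_0^L|v|^2=\Im\sigma\,\big(r_0|v(0)|^2+r_1|v(L)|^2\big),
\]
which proves 1. For real $\sigma$, the problem is self-adjoint with separated
boundary conditions, so the zeros are simple and $dz_l/d\sigma>0$. Uniformly for
bounded $\sigma$, we have $P(k^2,\sigma)=k\sinh(kL)+O(e^{L|\Re k|})$. Rouch\'e's
theorem now gives 2 and the asymptotics of $z_l$.

The real branches are disjoint because the discriminant is positive. They are
local diffeomorphisms at $\sigma=\infty$ too, because the zeros of $\Delta$ are
simple. Together they take each real value infinitely often, and neither can
overtake the other. This proves 3.
\end{proof}

In particular, each $z_l(\sigma)$ stays bounded as $\sigma\to-\infty$. If it also
stays bounded as $\sigma\to+\infty$, then it tends to a zero of $\Delta$, and
continues from large positive $\sigma$ to a function holomorphic at $\infty$.

\section{A characterisation by the spectral curve}

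Objects attached to $\tilde g$ carry a tilde. The next statement is a form of
\cite[Proposition 3.1]{G1} in which the length is not prescribed.

\begin{proposition}\label{curve}
If $\Gamma=\tilde\Gamma$, then $\tilde L=L$ and $\tilde f\in\{f,f(L-\cdot)\}$.
\end{proposition}

\begin{proof}
The zeros of $\Delta$ are the points at which a root $\sigma$ becomes infinite. So
$\Delta$ and $\tilde\Delta$ have the same zeros. Their asymptotics give
$L=\tilde L$, and Hadamard's theorem then gives $\Delta=\tilde\Delta$. The slopes of
$\sigma_\pm$ give $r_0r_1=\tilde r_0\tilde r_1$. By \eqref{P},
$\{A_0,A_1\}=\{\tilde A_0,\tilde A_1\}$, and after a reflection we may assume
$A_0=\tilde A_0$. As $A_0(k^2)=(k-\beta_0)/r_0+o(1)$, we recover $r_0$, $\beta_0$ and
$D/\Delta$. The Borg--Marchenko theorem, by which the Weyl--Titchmarsh function
determines the potential \cite{Si}, yields $q=\tilde q$. If $n=2$, then
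$q=-\lambda f$. If $n\ge3$, then $w$ and $\tilde w$ solve
$w''=qw+\lambda w^{(n+2)/(n-2)}$ with the same Cauchy data.
\end{proof}

To prove Theorem \ref{main}, it remains to rule out the following situation, which
we assume from now on:
\begin{equation}\label{H}
\Spec\Lambda_g(\lambda)=\Spec\Lambda_{\tilde g}(\lambda),\qquad
\Gamma\ne\tilde\Gamma. \tag{H}
\end{equation}
Counting the eigenvalues up to a large $t$ gives
\begin{equation}\label{count}
N(\sigma_-^{-1}(t))+N(\sigma_+^{-1}(t))
=N(\tilde\sigma_-^{-1}(t))+N(\tilde\sigma_+^{-1}(t)).
\end{equation}
A \emph{component} will mean an irreducible component of $\Gamma$ or of
$\tilde\Gamma$.

\begin{lemma}\label{affine}
Let $a>0$ and $b\in\R$, with $(a,b)\ne(1,0)$. Neither of the maps
$(z,\sigma)\mapsto(az+b,\sigma)$ and $(z,\sigma)\mapsto(z,a\sigma+b)$ sends a
component onto a component. Moreover, $\Gamma$ and $\tilde\Gamma$ have no common
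component.
\end{lemma}

\begin{proof}
For large $k$, such a map moves all the graphs $\sigma_\pm,\tilde\sigma_\pm$ in the
same vertical direction, by at least $c/k$ with $c>0$. It preserves the degree of a
component over the $z$-plane. So the source and the target are either both whole
curves, or both halves of reducible curves. In the second case, the two branches of
each curve are exponentially close, by \eqref{red}. In either case, the two branches
of the target curve lie strictly on the same side of the corresponding branches of
the source curve. This is absurd if the two curves are the same. Otherwise, say
$\tilde\sigma_\pm>\sigma_\pm$. Then \eqref{count} fails at $t=\sigma_-(k)$ for large
$k\in S$.

If there is a common component, then both curves are reducible, by \eqref{H}, and
one term on each side of \eqref{count} cancels. The two remaining branches then
agree at all large points of $S$. They are holomorphic in $\Omega_R$, so they
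coincide by \eqref{weyl} and Lemma \ref{zeros}. This gives $\Gamma=\tilde\Gamma$,
contrary to \eqref{H}.
\end{proof}

\section{Independence of the four branches}

A permutation is \emph{finitary} if it moves finitely many points. For a countably
infinite set $\cA$, let $\Alt(\cA)$ be the group of even finitary permutations. We
use these classical facts \cite[Sections 3.3, 8.1, 8.2]{DM}.
\begin{itemize}
\item $\Alt(\cA)$ is simple, so it has no proper subgroup of finite index. Its
centraliser in the symmetric group is trivial.
\item A primitive group containing a non-trivial finitary permutation contains
$\Alt(\cA)$.
\item Every isomorphism $\Alt(\cA)\to\Alt(\cB)$ is induced by a bijection
$\cA\to\cB$.
\end{itemize}
They imply a version of Goursat's lemma.
\begin{quote}
(G) \emph{Let a group act finitarily on $\cA$ and on $\cB$, and suppose that each
image contains the alternating group. Then either the joint image contains
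$\Alt(\cA)\times\Alt(\cB)$, or there is an equivariant bijection $\cA\to\cB$.}
\end{quote}
Indeed, suppose that some element acts trivially on exactly one set, say $\cA$. The
kernel of the action on $\cA$ then induces on $\cB$ a non-trivial group normalised
by $\Alt(\cB)$, which must contain $\Alt(\cB)$. Taking commutators gives the first
alternative. Otherwise, the joint image is the graph of an isomorphism. Its
restriction to the derived groups is induced by a bijection, which is equivariant
because the centraliser is trivial.

\subsection{The monodromy of one component}

For a component $C$, put $C_\sigma=\{z:(z,\sigma)\in C\}$. By Lemma \ref{global},
these fibres are infinite, and loops in $\C\setminus(\cV\cup\tilde\cV)$ act on them
finitarily. The action is transitive because $C$ is irreducible.

\begin{lemma}\label{finite}
Let $C,C'$ be components. Let $Y$ be a connected component of the covering
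\[
\{(z,z',\sigma):z\in C_\sigma,\ z'\in C'_\sigma\}\longrightarrow
\C\setminus(\cV\cup\tilde\cV).
\]
If $Y$ has finite degree over both $C$ and $C'$, then $C=C'$ and $z'=z$ on $Y$.
\end{lemma}

\begin{proof}
Regard $z'$ as a finitely-valued function of $z$. We claim that it is locally
bounded on $\C$. By Lemma \ref{global}, we only need to consider a sheet of $C$ on
which $z$ is holomorphic at $\sigma=\infty$. The sum $F(\sigma)$ of the values of $z'$
above this sheet is holomorphic for large $|\sigma|$, and $\Im F$ has the sign of
$\Im\sigma$. Integrating $\Im F(re^{i\theta})$ against $\sin j\theta$, and using
$|\sin j\theta|\le j|\sin\theta|$, we see that $F$ has at most a simple pole at
infinity. It is bounded as $\sigma\to-\infty$, so it has no pole. As
$\sigma\to+\infty$, every term of the sum increases. Hence every term is bounded,
and so holomorphic at infinity. This proves the claim.

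The claim also holds with $z$ and $z'$ exchanged, so all values of $z'$ tend to
infinity with $z$. For each $c\in\C$, the product of the values of $z'-c$ is then an
entire function of $z$ tending to infinity, that is, a polynomial. Thus $z'$ is an
algebraic function of $z$ with no finite pole.

All its values are real on the real axis, so its Puiseux series at infinity contain
only integer powers. Let $z\to-\infty$ along a real branch. Each turn of $\sigma$
raises by $2$ the indices $l$ of both $z$ and $z'$. By Lemma \ref{global},
$z'/z\to a$, where $a$ is the squared ratio of the lengths attached to $C$ and $C'$.
Therefore $z'-az$ is a bounded algebraic function, hence a real constant.
Lemma \ref{affine} concludes the proof.
\end{proof}

\begin{corollary}\label{alt}
The monodromy group of $C$ contains $\Alt(C_\sigma)$.
\end{corollary}

\begin{proof}
A proper block of a transitive finitary group is finite, since some element moves
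all its points. Two distinct points of such a block would generate a covering $Y$
contradicting Lemma \ref{finite}. So the group is primitive.
\end{proof}

Let $\cV_C$ be the set of points of the $\sigma$-plane around which the local
monodromy of $C$ is non-trivial. It is infinite, since finitely many finitary
permutations cannot generate a transitive group.

\begin{lemma}\label{rigid}
Let $\Psi(s)=as+b+O(1/s)$ be holomorphic for large $|s|$, with $a>0$ and $b\in\R$.
If $\Psi$ and $\Psi^{-1}$ send all large points of $\cV_C$ into $\cV_C$, then $\Psi$
is the identity.
\end{lemma}

\begin{proof}
Say $C\subset\Gamma$. After rescaling $x$, we may take $L=1$.

\emph{An equation for the curve.} For $z=k^2$, let $v_+$ be the solution with the
Cauchy data of $e^{kx}$ at $0$, and $v_-$ the solution with those of $e^{-kx}$ at
$1$. For $\Re k\ge-1$ and $|k|$ large, the Volterra equations and an integration by
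parts give
\[
\omega:=e^{-k}v_-(0)v_+(1)=1+O(1/k),\quad
m_0:=-\frac{v_-'(0)}{v_-(0)}=k+O(1/k),\quad
m_1:=\frac{v_+'(1)}{v_+(1)}=k+O(1/k).
\]
For $\Re k\ge0$, Cauchy's estimates give $\omega'=o(1)$ and $m_i'=1+o(1)$. Put
$\xi_i=h_i-m_i$. In the basis $v_\pm$, the equation $P=0$ reads
\begin{equation}\label{jost}
e^{2k}\omega\,\xi_0\xi_1=(h_0+k)(h_1+k).
\end{equation}

\emph{The location of $\cV$.} Consider multiple zeros $k^2$, with $\Re k\ge0$ and
$\sigma\to\infty$. Then $k\to\infty$, because the zeros of $\Delta$ are simple. No
factor in \eqref{jost} vanishes, since factors on the two sides cannot vanish
together. Logarithmic differentiation gives
\[
2+o(1)=\frac{m_0'}{\xi_0}+\frac{m_1'}{\xi_1}+\frac1{h_0+k}+\frac1{h_1+k}.
\]
Along a subsequence, one of the denominators is bounded. It is not $h_i+k$, for then
the left side of \eqref{jost} would be at least of order $|k|^2$ and the right side
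$O(|k|)$. So some $\xi_i$ is bounded.
\begin{itemize}
\item If $r_0\ne r_1$, the other three denominators are of order $|k|$. Hence
$\xi_i\to1/2$ and $e^{2k}\sim\gamma_ik$, with a constant $\gamma_i\ne0$.
\item If $r_0=r_1$, every limit of $(\xi_0,\xi_1)$ is one of the two solutions of
$\xi_0-\xi_1=\beta_0-\beta_1$, $2\xi_0\xi_1=\xi_0+\xi_1$. Moreover
$e^{2k}\xi_0\xi_1\sim4k^2$. The limit of $\xi_0\xi_1$ can vanish only if
$\beta_0=\beta_1$.
\end{itemize}
Put $p=1$ in the first case and $p=2$ in the second. Solving $e^{2k}\sim\gamma k^p$,
we find that the large points of $\cV$ lie within $o(1)$ of finitely many \emph{rows}
\[
\Big\{\frac1r\Big(\frac p2\log l\pm i\pi l\Big)+c:\ l\in\mathbb N\Big\},
\qquad r\in\{r_0,r_1\},\quad c\in\C .
\]
The only possible exceptions occur when $r_0=r_1$ and $\beta_0=\beta_1$, and they
satisfy $r_0\Re\sigma-\log|\sigma|\to+\infty$.

Some row is approached by infinitely many points of $\cV_C$. This is automatic
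outside the exceptional case. In that case, consider the region
$\big|\Re k-\log|k|\big|<2$, $\Im k\gg1$. There, \eqref{jost} has two holomorphic
solutions $h_0=k\pm2ke^{-k}+o(1)$. By Rouch\'e's theorem, each has infinitely many
critical points, near the solutions of $e^k=\pm2k$. At least one of the two lies on
$C$, which proves the assertion.

\emph{Conclusion.} Let $\alpha$ be the least value of $p/2r$ among the rows
approached by $\cV_C$. The function $\chi(s)=\Re s-\alpha\log|s|$ has a finite lower
limit as $s\to\infty$ in $\cV_C$. Take a sequence $s_j$ realising it. Then
$\Re s_j\to+\infty$, and
\[
\chi(\Psi(s_j))-\chi(s_j)=(a-1)\Re s_j+b-\alpha\log a+o(1).
\]
The lower limit of the left side is non-negative, and likewise for $\Psi^{-1}$. So
$a=1$ and $b=0$. If $\Psi$ is not the identity, then $\Psi(s)-s\sim cs^{-m}$ with
$c\neq0$ and $m\ge1$. The iterates of $s_j$ then leave the unit disc around $s_j$ in
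steps which tend to zero as $j\to\infty$. Hence the translates $\cV_C-s_j$ accumulate
at points of every modulus in $(0,1)$. But the description by rows shows that they
accumulate only on a finite union of sets $c'+i\pi\mathbb Z/r$. This is a
contradiction.
\end{proof}

\subsection{The monodromy of a chain}

Call a value of $z$ \emph{bad} if $P\tilde P(z,\cdot)$ does not have four distinct
finite roots. Call a value of $\sigma$ bad if $P\tilde P(\cdot,\sigma)$ has a multiple
zero. Call $z$ and $\sigma$ \emph{adjacent} if $(z,\sigma)\in\Gamma\cup\tilde\Gamma$.
A value is \emph{generic} if no finite sequence of adjacent values joins it to a bad
one. Since the two curves have no common component, only countably many values are
not generic.

A \emph{chain of length $p$} is a sequence $(s_0,z_1,s_1,\dots,z_p,s_p)$ of generic
values, with consecutive entries adjacent, such that $s_{j-1}\ne s_j$ and
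$z_j\ne z_{j+1}$. Moving one entry along a path of generic values moves the whole
chain in a unique way. We call this a \emph{motion}. The entries are locally
biholomorphic functions of one another. Any path with generic endpoints can be
perturbed into a path of generic values.

Given two components $C$ and $C'$, put
\[
\cA=C_{s_0}\setminus\{z_1\},\qquad\cB=C'_{s_p}\setminus\{z_p\},
\]
where nothing is removed if $p=0$. Closed motions of the chain act finitarily on
$\cA$ and $\cB$.

\begin{proposition}\label{chain}
Assume that $p\ge1$, or that $p=0$ and $C\ne C'$. Then the group induced by the closed
motions contains $\Alt(\cA)\times\Alt(\cB)$. In particular, no element of $\cA$
coincides with an element of $\cB$ as a germ of a function of $s_0$.
\end{proposition}

\begin{proof}
The last assertion follows from the first by analytic continuation. For $p=0$, the
first follows from Corollary \ref{alt}, (G) and Lemma \ref{finite}. Let $p\ge1$, and
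assume the result for shorter chains.

The closed motions of $(s_1,\dots,s_p)$ which fix $z_1$ induce at least $\Alt(\cB)$.
This is the induction hypothesis, or Corollary \ref{alt} if $p=1$ and
$(z_1,s_1)\in C'$. Those which also fix $s_0$ form a subgroup of finite index, so they
still induce $\Alt(\cB)$. The same argument applies to $\cA$. By (G), if the result
fails, then
\begin{equation}\label{lock}
\text{a closed motion acts trivially on $\cA$ if and only if it acts trivially on $\cB$.}
\end{equation}
Property \eqref{lock} then holds throughout the class $\mathcal M$ of chains obtained
from ours by motions. We show that it forces $s_p$ to be an affine function of $s_0$
on $\mathcal M$.

Take a chain of $\mathcal M$ with $s_0$ real. By Lemma \ref{global}, all its entries
are real, and we can decrease all the $z_j$ indefinitely along the real branches,
allowing the $s_j$ to pass through $\infty$. All entries remain local coordinates on
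this analytic family, and the nearby generic complex chains belong to $\mathcal M$.
Stop when $s_0$ first reaches $\infty$. There $s_p=\Psi(s_0)$, where $\Psi$ is an
injective meromorphic germ at infinity, real and orientation preserving.

Let $s_0$ describe a small generic circle around a large point $s$. This is a closed
motion, so \eqref{lock} gives
\[
s\in\cV_C\iff\Psi(s)\in\cV_{C'} .
\]
The set $\cV_C$ is unbounded, and $\cV_{C'}$ has no finite accumulation point. Hence
$\Psi(\infty)=\infty$. If $\Psi_1$ is the germ obtained from another real chain of
$\mathcal M$, then Lemma \ref{rigid} applies to $\Psi_1^{-1}\circ\Psi$, so
$\Psi_1=\Psi$. Continuing back along the real axis, we see that two real chains of
$\mathcal M$ with the same $s_0$ define the same germ $s_p(s_0)$. This extends to
complex $s_0$, by moving both chains along one path to the real axis.

Thus $s_p=\Phi(s_0)$ on $\mathcal M$, with $\Phi$ single-valued. By symmetry, $\Phi$ is
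injective. It is holomorphic on an open set with countable complement, and closed
countable sets are removable for injective holomorphic maps. So $\Phi$ is a M\"obius
map. Since it agrees with $\Psi$, we have $\Phi(s)=as+b$ with $a>0$ and $b\in\R$.

If $p=1$, the map $(z,\sigma)\mapsto(z,\Phi(\sigma))$ sends a component onto a
component, and it is not the identity because $s_1\ne s_0$. This contradicts
Lemma \ref{affine}.

If $p\ge2$, the induction hypothesis provides a closed motion of
$(s_0,\dots,s_{p-1})$ which sends $z_p$ to some $z_p'\ne z_p$. It does not change the
germ $s_p=\Phi(s_0)$. So the germ $z_p'$ is adjacent to both $s_{p-1}$ and $s_p$. This
contradicts the last assertion for the chain $(s_{p-1},z_p,s_p)$, of length one.
\end{proof}

Write $\sigma_1,\sigma_2,\sigma_3,\sigma_4$ for
$\sigma_-,\sigma_+,\tilde\sigma_-,\tilde\sigma_+$. A \emph{reduced word} of length
$2\ell\ge2$ is a composition
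\[
W=\sigma_{i_{2\ell}}^{-1}\circ\sigma_{i_{2\ell-1}}\circ\cdots\circ
\sigma_{i_2}^{-1}\circ\sigma_{i_1},\qquad i_j\ne i_{j+1},
\]
considered on a half-line sufficiently far to the right.

\begin{corollary}\label{free}
Every reduced word has $o(X)$ fixed points below $X$.
\end{corollary}

\begin{proof}
No reduced word is the identity. For $\ell=1$, this holds because the four branches
are distinct. For $\ell\ge2$, evaluate the word at a point $k$ with $k^2$ generic. The
intermediate values give a chain of length $\ell-1$, with $k^2\in\cA$ and
$W(k)^2\in\cB$ for suitable $C,C'$. So Proposition \ref{chain} applies.

Let $F(k)=\prod_W(W(k)-k)$, the product being over all reduced words of length
$2\ell$. The factors are real analytic, so $F\not\equiv0$. For $k\in\Omega_R$ with $R$
large, Lemma \ref{large} provides four roots at each of the $2\ell$ stages. Outside a
discrete set of $k$, they are distinct at every stage. We can then define $F(k)$ as
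the product over all sequences of choices in which no step undoes the previous one.
This is single-valued, holomorphic and polynomially bounded. It therefore extends to
$\Omega_R$, and Lemma \ref{zeros} applies.
\end{proof}

\section{Uniqueness of the spectral curve}

Fix a large $k_0$. We form a bipartite graph $\mathcal G$, in which multiple edges are
allowed. Its \emph{left vertices} are the $k\in S$ with $k\ge k_0$, and its
\emph{right vertices} are the distinct numbers $\sigma_i(k)$. For each $k$ and $i$, an
edge labelled $i$ joins $k$ to $\sigma_i(k)$. The edges at any vertex have distinct
labels. By \eqref{H},
\begin{equation}\label{two}
\text{every large right vertex has an edge labelled $1$ or $2$, and an edge labelled
$3$ or $4$.}
\end{equation}

\begin{proposition}\label{forest}
Fix integers $J,B$ and $\varepsilon>0$, and let $X$ be large enough. Consider a
subgraph of $\mathcal G$ with $v$ vertices and $e$ edges. Suppose that each of its left
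vertices $k$ satisfies $k\le X$, and has at most $B$ left vertices of the subgraph
within distance $k^{-J}$. Then
\[
e\le(1+\varepsilon)v+\varepsilon X .
\]
\end{proposition}

\begin{proof}
The formal series $ak+b_0+b_1k^{-1}+\cdots$, $a>0$, form a group under composition.
Let $G$ be its quotient by the normal subgroup of series $k+O(k^{-J-1})$, and let
$\hat\sigma_i\in G$ be the class of $\sigma_i$. The group $G$ is solvable, hence
amenable. By F{\o}lner's criterion, there is a finite non-empty $F\subset G$ such that
\[
\#\{h\in F:\hat\sigma_ih\in F\}\ge\frac{\#F}{1+\varepsilon},\qquad i=1,\dots,4 .
\]
Put $\ell=B\,\#F$. Delete from the subgraph the left vertices below a large constant,
and those fixed by a reduced word of length at most $2\ell$. By Corollary \ref{free},
this removes $o(X)$ edges.

Lift the remaining graph to the product of its vertex set with $F$. An edge labelled
$i$ lifts to the edges joining $(k,h)$ to $(\sigma_i(k),\hat\sigma_ih)$, for all $h$ with
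$h,\hat\sigma_ih\in F$. We claim that the lifted graph has no cycle. Otherwise it
contains an infinite walk without backtracking. Among the first $\ell+1$ left vertices
of this walk, $B+1$ have the same second coordinate. Their first coordinates are
related by reduced words of length at most $2\ell$, so they are distinct. These words
are trivial in $G$, so the $B+1$ points lie within $O(k^{-J-1})$ of the first one, $k$.
This contradicts the hypothesis.

A forest has no more edges than vertices. Hence
$(e-o(X))\,\#F/(1+\varepsilon)\le v\,\#F$.
\end{proof}

\subsection{The case of a separated cross-section}

Consider the subgraph formed by the edges whose right vertex is at most $T$. Let $n_i$
be the number of its edges labelled $i$. Say $n_1$ is the largest, the other cases
being symmetric. Then there are $n_1$ left vertices. By \eqref{two}, there are at most
$n_3+n_4+O(1)$ right vertices. Therefore
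\[
e-v\ge n_2-O(1).
\]
By \eqref{weyl}, $T=O(n_1)$. Delete the $o(n_1)$ left vertices outside $S'$ and apply
Proposition \ref{forest}. This gives $e-v\le o(n_1)$, so
$\min_in_i=o(\max_in_i)$ as $T\to\infty$. Since the branches have positive slopes,
there is a constant $b>1$ such that
\[
\#(S\cap[0,X])=o\big(\#(S\cap[0,bX])\big)\qquad(X\to\infty).
\]
This contradicts the polynomial growth in \eqref{weyl}. So \eqref{H} is impossible, and
the first case of Theorem \ref{main} is proved. \qed

\subsection{The case of an arbitrary cross-section}

For $Y\subset(0,\infty)$, put $Y^\eta=\bigcup_{y\in Y}[y,ye^\eta]$. We write $|\cdot|$ for
the measure $dk/k$ of a set. If $Y$ is finite, let $\nu_Y(\tau)$ be the number of
$y\in Y$ such that $Y\cap(y,ye^\tau]=\emptyset$. Then
\begin{equation}\label{layer}
|Y^\eta|=\int_0^\eta\nu_Y(\tau)\,d\tau,\qquad\text{and so}\qquad
|Y^{a\eta}|\le a|Y^\eta|\quad\text{for }a\ge1 .
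\end{equation}
For large $X$, put $S_X=S\cap[X^{1/(2d)},X]$, and let $\sigma_*$ be one of the four
branches with the least value at $X$. It has the least slope.

\begin{lemma}\label{invariant}
Fix $J$, and put $U=S_X^\eta$. As $X\to\infty$, uniformly for $X^{-J}\le\eta\le X^{-1}$,
\[
\big|\{k\in U:\ \sigma_*^{-1}\sigma_i(k)\in(0,X]\setminus U\}\big|=o(|U|),
\qquad i=1,\dots,4 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{large}, $k\sigma_i'(k)/\sigma_i(k)\to1$. So, in the range considered, the
branches change logarithmic distances by a factor $1+o(1)$. Let $\Sigma$ be the set of
values $\sigma_i(k)\le\sigma_*(X)$ with $k\in S_X$. All neighbours of these values are at
most $X$. Only $O(X^{1/2})$ of the values have a neighbour outside $S_X$.

Fix a small $\varepsilon>0$, and let $\eta X^{-d}\le\tau\le\eta$. Take the right vertices
counted by $\nu_\Sigma(\tau)$ and the left vertices counted by
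$\nu_{S_X}((1-\varepsilon)\tau)$. With $O(X^{1/2})$ exceptions, all edges at the former
end at the latter. By \eqref{two}, each of the former has at least two edges. The chosen
left vertices satisfy the hypothesis of Proposition \ref{forest}, with $B=1$ and exponent
$2d(J+d)$. Hence
\[
2\nu_\Sigma(\tau)\le(1+\varepsilon)\big(\nu_\Sigma(\tau)
+\nu_{S_X}((1-\varepsilon)\tau)\big)+2\varepsilon X .
\]
We integrate in $\tau$. The range $\tau<\eta X^{-d}$ contributes $O(\eta)$ to
$|\Sigma^\eta|$, and $\eta X=O(|U|)$ because $S$ has bounded gaps. We obtain
$|\Sigma^\eta|\le(1+O(\varepsilon))|U|$.

By \eqref{layer}, the set $(\sigma_*^{-1}\Sigma)^{(1+\varepsilon)\eta}$ also has measure at
most $(1+O(\varepsilon))|U|$. It contains both $U$ and
$\sigma_*^{-1}\sigma_i(U)\cap(0,X]$. As $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{definition}
A pair $(\rho_1,\rho_2)\in(1,\infty)^2$ is \emph{resonant} if there are admissible
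functions $R_1,R_2$, with slopes $\rho_1,\rho_2$, which have the following property. For
every integer $Q$, there are infinitely many $x\in2^{\mathbb N}$ such that each $R_i$ has
a point in $[x/2,x]$ whose iterates of order $0,\dots,Q$ all lie within $x^{-Q}$ of $S$.
\end{definition}

This notion depends only on $S$. We define
\begin{equation}\label{EK}
\mathcal E_K=\{1\}\cup\big\{(\rho_1^2/\rho_2)^{\pm2}:\ (\rho_1,\rho_2)\text{ resonant}\big\}.
\end{equation}

\begin{lemma}\label{orbit}
Under \eqref{H}, we have $f(0)/f(L)\in\mathcal E_K$.
\end{lemma}

\begin{proof}
We may assume $r_0\ne r_1$. For a branch $\sigma_*$ of least slope, put
\[
R_1=\sigma_*^{-1}\circ\sigma_+,\qquad R_2=\sigma_*^{-1}\circ\sigma_-\circ R_1 .
\]
Their slopes exceed $1$ and satisfy $\rho_1^2/\rho_2=(r_0/r_1)^{\pm1}$. It suffices to
show that they form a resonant pair.

Fix $Q$. Let $X_1$ be a large power of $2$, and put $\eta=X_1^{-2d(Q+2)}$ and
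$u(x)=|(S\setminus\{0\})^\eta\cap[x/2,x]|$. Choose $x\in2^{\mathbb N}$ which maximises
\[
u(x)\,x^{-1/2}(1+x/X_1)^{-d}.
\]
By \eqref{weyl}, $u(x)\lesssim\eta x^d$ and $u(X_1)\gtrsim\eta X_1$. So the maximum
exists, and $X_1^{1/(2d)}\lesssim x\lesssim X_1^{2d}$. Thus $\eta=O(x^{-Q-2})$, while
$\eta$ is at least a fixed negative power of $x$. Maximality also gives
\[
u(2^{-j}x)\le2^{-j/2}u(x),\qquad u(2^jx)\le2^{j(d+1)}u(x)\qquad(j\ge0).
\]
Take $X=bx$, where the constant $b$ is so large that the first $Q$ iterates of
$[x/2,x]$ under $R_1$ and $R_2$, and all intermediate values, stay below $X$. The last
inequalities show that $[x/2,x]$ carries a fixed positive proportion of $U=S_X^\eta$.

Apply Lemma \ref{invariant} a bounded number of times. Outside a set of measure $o(|U|)$,
the points of $U\cap[x/2,x]$ have their first $Q$ iterates under each map in $U$. These
iterates lie within $O(\eta X)$ of $S$, hence within $x^{-Q}$. Finally, there are at most
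four choices of $\sigma_*$. One of them occurs for infinitely many $x$ for arbitrarily
large $Q$, and therefore works for every $Q$.
\end{proof}

\begin{lemma}\label{dimension}
The set of resonant pairs has Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Fix an integer $m\ge2$. Put $\mathcal J=\{(2m)^i:1\le i\le2dm^2\}$ and
$Q=m\max\mathcal J$. After splitting the set into countably many parts, we may assume that
the slopes lie in a fixed compact subset of $(1,\infty)$. We may also assume that the
expansions up to order $Q$ have uniformly bounded coefficients and remainders, on a fixed
half-line. All constants below depend only on these bounds, on $m$ and on $S$.

\emph{Interpolation.} Let $j\le Q-2$. Suppose that two such maps have orbit segments of
$j+2$ points, of size comparable to $x$, which agree up to $O(x^{-j})$. Up to $O(x^{-j})$,
the difference of the maps is $\sum_{i=-1}^{j-1}c_i(x/k)^i$. It is $O(x^{-j})$ at $j+1$
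uniformly separated values of $k/x$. Inverting a Vandermonde matrix gives
$c_i=O(x^{-j})$. So the slopes differ by $O(x^{-j-1})$, and the next $Q$ points of the two
orbits also agree up to $O(x^{-j})$.

\emph{Choice of a scale.} Let $y=O(x)$ lie within $x^{-Q}$ of $S$. Let $n_j(y)$ be the
number of points of $S$ within $x^{-j}$ of $y$, so that $1\le n_j(y)=O(x^d)$ for $j\le Q$.
Call $y$ \emph{$j$-good} if
\[
n_{j-1}(y)\le x^{1/m}n_{mj}(y).
\]
The intervals $[j-1,mj]$, $j\in\mathcal J$, are disjoint. So, for large $x$, a point fails
to be $j$-good for at most $dm$ values of $j\in\mathcal J$. Consider the first $Q$ points
of each of the two orbits of a resonant pair. By averaging, there is $j\in\mathcal J$ for
which at most $Q/m$ of these $2Q$ points are not $j$-good. Each orbit then contains a
block of $mj$ consecutive points, of which at most $j$ are not $j$-good.

The $j$-good points of an interval of length $O(x^{-j})$ can be covered by at most
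$x^{1/m}$ intervals of length $6x^{-mj}$. Indeed, take a maximal family of $p$ such points
at mutual distances greater than $3x^{-mj}$, and let $y$ minimise $n_{mj}$ in this family.
Then $p\,n_{mj}(y)\le n_{j-1}(y)$, so $p\le x^{1/m}$.

\emph{Counting the blocks.} We describe a block up to $O(x^{-mj})$ as follows. For its
first $j+2$ points, and for the points which are not $j$-good, we record a nearest element
of $S$. Each has $O(x^d)$ possibilities. By interpolation, the first $j+2$ records confine
every other point to an interval of length $O(x^{-j})$. So each remaining point has at most
$x^{1/m}$ possibilities. In total there are
\[
O\big(x^{d(2j+2)+j}\big)=O(x^{4dj})
\]
descriptions. By interpolation again, each determines the slope up to $O(x^{1-mj})$.

For large $x$, the pairs which occur at $x$ are therefore covered by $O(x^{8dj})$ squares
of side $x^{-mj/2}$, with $j$ ranging over $\mathcal J$. Every resonant pair occurs at
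infinitely many $x\in2^{\mathbb N}$, and $\sum_xx^{8dj-\delta mj/2}$ converges for
$\delta>16d/m$. The dimension is thus at most $16d/m$, for every $m$.
\end{proof}

By Lemma \ref{dimension}, the set \eqref{EK} has Hausdorff dimension zero, since locally
Lipschitz maps do not increase dimension. If $f(0)/f(L)\notin\mathcal E_K$, then
Lemma \ref{orbit} rules out \eqref{H}. Equality of the spectra thus gives
$\Gamma=\tilde\Gamma$, and Proposition \ref{curve} applies. In both cases of the theorem,
the converse implication holds because the two manifolds are isometric. This completes the
proof of Theorem \ref{main}. \qed

\end{document}
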